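\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algor}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}

\title[Counting Real Roots of Circuit Systems]
{A Short Proof of Polynomial-Time Real Root Counting for Circuit Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $F$ is an $n\times n$ polynomial system with at most $n+2$ distinct
exponent vectors, which affinely span $\R^n$ and have entries bounded by $d$,
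and with integer coefficients bounded by $H$. Rojas proved that the real roots
of a generic such $F$ can be counted exactly in time
$O(n\log(nd)+n^2\log(nH))^{2n+4}$. We give a short proof, in which the only
genericity needed is that the coefficient matrix have rank $n$. A
subtraction-free univariate reduction makes all root separation estimates
unnecessary, and one algorithm treats every orthant of every coordinate
subspace.
\end{abstract}

\maketitle

\section{Introduction}
A polynomial system with few terms can have an enormous number of complex
roots, but only a few non-degenerate real ones \cite{kho}. One would like to
count the real roots in time polynomial in the \emph{logarithm} of the degree.
Rojas \cite{roj20,roj24} achieved this, for fixed $n$, for generic $n\times n$
systems with $n+2$ monomials (\emph{circuit} systems). Here we give a simpler
proof of his theorem.

Suppose $A=\{a_1,\ldots,a_t\}\subset\Z^n$ has $t$ elements and lies in no
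affine hyperplane, and $C=[c_{i,j}]\in\Z^{n\times t}$ has no zero column. Let
$F=(f_1,\ldots,f_n)$, where $f_i(x):=\sum_j c_{i,j}x^{a_j}$. Let $d,H\geq2$
bound the absolute values of the entries of the $a_j$ and of $C$, respectively,
and set
\[ X:=n\log(nd)+n^2\log(nH). \]
We write $\R_+:=(0,\infty)$ and $\R^*:=\R\setminus\{0\}$. A root of $F$ may
have $x_i=0$ only if $x_i$ has no negative exponent in $F$. Roots are counted
without multiplicity, and a count may be $\infty$. \emph{Time} means
deterministic bit operations. The notation $O(X)^k$ means at most $(cX)^k$ for
an effective absolute constant $c$, so $O(X)^{2n+4}$ absorbs any factor
$2^{O(n)}$.

\begin{thm}\label{thm:main}
Suppose $t\leq n+2$ and $\rank C=n$. Then the numbers of roots of $F$ in
$\R^n$, $(\R^*)^n$, and $\R^n_+$ can be found in time $O(X)^{2n+4}$. If
$t=n+1$ then, once the signs and parities of the exponents have been read, time
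$O\!\left(n^{3.373}\log^2(nH)\right)$ suffices.
\end{thm}

\noindent
The proof is completed in Section \ref{sec:proof}. It rests on Lemma
\ref{lemma:sign} and Algorithm \ref{algor:main}.

\begin{rem}
Theorem \ref{thm:main} contains \cite[Thm.~1.1]{roj20}, since each genericity
condition used there includes the non-vanishing of an $n\times n$ minor of $C$.
It also covers systems excluded there, such as $(x_1-1,\,x_1x_2-x_2)$, which has
a line of roots. When $t=n+1$ the answer depends on the signs and parities of
the exponents, so every algorithm must read them (cf.\
\cite[Rem.~2.11 \& Cor.~2.12]{roj20}). \dia
\end{rem}

\begin{ex}\label{ex:tri}
For positive integers $\alpha,\beta,\gamma$ and $0<a<d$, the trinomial
$(d-a)\alpha-d\gamma x^a+a\beta x^d$ has $0$, $1$, or $2$ positive roots
according as $\gamma^d$ is less than, equal to, or greater than
$\alpha^{d-a}\beta^a$ (see Example \ref{ex:tri2}). So already for $n=1$ we must
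compare integers with exponentially many digits. The known polynomial-time
methods for this rely on lower bounds for linear forms in logarithms
\cite{brs,esy}, and some such input is to be expected in any proof of Theorem
\ref{thm:main}. \dia
\end{ex}

The reduction of a circuit system to one univariate equation is a case of Gale
duality \cite{bbs,bs}. It underlies the versions of Descartes' Rule for circuits
\cite{bd,bdf} and their recent Budan--Fourier refinement \cite{bih}, which give
bounds rather than exact counts. The plan of counting exactly, by comparing the
critical values of the reduction with $1$ through Matveev's bound \cite{mat},
is due to Rojas, and we keep it. We know of no earlier proof other than his.
Most of its length goes into carrying out that plan, and two observations
remove most of this work.

The first concerns accuracy. In \cite[Lemma~3.4]{roj20} the critical points are
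shown to be far from one another and from the poles, using Mahler's separation
bound, a refined Liouville inequality, and the Markov--Duffin--Schaeffer
inequality. We instead parametrize the cone $\ker C\cap\R^t_+$ by its two edges
$v$ and $w$. The reduction becomes $\prod_j(v_j+uw_j)^{b_j}=1$, with $u>0$ and
\emph{all $v_j,w_j$ nonnegative}. Its evaluation involves no subtraction, so it
is accurate however close $u$ is to a pole. Plain bisection and repeated
squaring then suffice, and no logarithms need to be approximated.

The second concerns roots outside $\R^n_+$, which \cite{roj20} treats through
Smith factorization, a second Gale reduction, and sparse resultants. Our
algorithm for positive roots assumes only that two kernels have small dimension.
This assumption survives negating variables \emph{and setting them to zero}, so
$3^n$ calls count all real roots. (For the $2^n$ open orthants, this option is
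noted in \cite[Rem.~4.6]{roj20}.)

The individual devices are not new. The cone $\ker C\cap\R^t_+$ is central in
the work of M\"uller and Regensburger \cite{mr}, and the accuracy of
subtraction-free arithmetic is standard in numerical analysis \cite{hig}. The
rescaling in Lemma \ref{lemma:bisect} is that of Collins and Akritas \cite{ca}.
Linear algebra over $\F_2$ is the usual way to handle signs for simplicial
supports (see, e.g., \cite[Sec.~3.2.2]{emm}). We use no lemma of \cite{roj20}.
Apart from textbook facts we quote only Theorems \ref{thm:lin} and
\ref{thm:mat}, versions of which \cite{roj20} quotes as well.

\section{Background}
We write $y^b:=\prod_j y_j^{b_j}$, and inequalities between vectors are meant
coordinatewise. For a vector or a polynomial, $|\cdot|_1$ is the sum of the
absolute values of its entries or coefficients.

\subsection{Kernels of Integer Matrices}
Fraction-free elimination \cite[Ch.~2]{sto}, with matrix multiplication
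exponent less than $2.3729$ \cite{leg}, gives the following.

\begin{thm}\label{thm:lin}
Suppose an integer matrix has at most $n+2$ rows and columns, and entries of
absolute value at most $H$, where $H\geq2$. In time
$O\!\left(n^{3.373}\log^2(nH)\right)$ we can find a basis of its kernel
consisting of integer vectors with $O(n\log(nH))$-bit entries. \qed
\end{thm}

\subsection{Heights and Matveev's Bound}
Let $h$ be the absolute logarithmic Weil height, so $h(k)=\log\max\{1,|k|\}$
for $k\in\Z$. We need these standard properties \cite[Secs.~1.5--1.6]{bg}:
\begin{gather}
h(\alpha\beta^{\pm1})\leq h(\alpha)+h(\beta),\qquad
h(\alpha+\beta)\leq h(\alpha)+h(\beta)+\log2, \label{eq:h1}\\
\bigl|\log|\alpha|\bigr|\leq\deg(\alpha)\,h(\alpha)\leq\log|g|_1
\quad\text{if $\alpha\neq0$ is a root of $g\in\Z[u]\setminus\{0\}$.}
\label{eq:h2}
\end{gather}

\begin{thm}[{Matveev \cite{mat}; see \cite[Thm.~9.4]{bms}}]\label{thm:mat}
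Let $\alpha_1,\ldots,\alpha_m$ be positive elements of a real number field of
degree $D$, and let $b_1,\ldots,b_m\in\Z$. Let $B\geq\max\{1,|b_j|\}$ and
$M\geq\max\{1,Dh(\alpha_j),|\log\alpha_j|\}$ for all $j$. If
$\alpha_1^{b_1}\cdots\alpha_m^{b_m}\neq1$ then
\[ \log\bigl|\alpha_1^{b_1}\cdots\alpha_m^{b_m}-1\bigr|>
-1.4\cdot30^{m+3}m^{4.5}D^2(1+\log D)(1+\log B)M^m. \]
\end{thm}

\subsection{The Cost of Bisection}
We will need to approximate roots, but never to separate them.

\begin{lemma}\label{lemma:bisect}
Suppose $g\in\Z[u]\setminus\{0\}$ has degree at most $n+1$, and $P$ is an
integer with $|g|_1<2^P$. Let $u_1<\cdots<u_k$ be the distinct positive roots
of $g$. In time $n^{O(1)}P^2$ we can find $k$, and positive $O(P)$-bit rationals
$\tilde u_i$ with $|\log(\tilde u_i/u_i)|\leq2^{-P}$ for all $i$.
\end{lemma}

\begin{proof}
Compute a Sturm sequence in $\Z[u]$ for the square-free part of $g$. This takes
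$n^{O(1)}$ arithmetic operations on $n^{O(1)}P$-bit integers
\cite[Chs.~8 \& 10]{bpr}. By Sturm's Theorem, the signs of this sequence at $0$
and at $z>0$ give the number of $u_i$ in $(0,z]$. By \eqref{eq:h2} we have
$2^{-P}<u_i<2^P$. So we can find $k$ and then, for each $i$, locate $u_i$ by
binary search in $(0,2^P]$. After $3P$ steps the interval has length $2^{-2P}$,
so its right endpoint $\tilde u_i$ satisfies $1\leq\tilde u_i/u_i\leq1+2^{-P}$.

To make the steps cheap, store each Sturm polynomial $p$ in the coordinate in
which the current interval is $(0,1]$. Passing to the left or right half
replaces $p(u)$ by $2^{n+1}p(\frac u2)$ or $2^{n+1}p(\frac{u+1}2)$, and the
constant term of the latter gives the sign of $p$ at the midpoint. These updates
take $n^{O(1)}$ additions and shifts, and lengthen the coefficients by $O(n)$
bits. So each step takes time $n^{O(1)}P$.
\end{proof}

\section{Critical Values of Subtraction-Free Products}\label{sec:crit}
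Throughout this section, $1\leq s\leq n+2$ and $b,v,w\in\Z^s$ satisfy
\[ b_1+\cdots+b_s=0,\qquad v,w\geq0,\qquad v+w>0. \]
The entries of $b$ have $O(n\log(nd))$ bits, and those of $v$ and $w$ have
$O(n\log(nH))$ bits. Let
\[ R(u):=(v+uw)^b\qquad\text{and}\qquad
g(u):=\sum_j b_jw_j\prod_{\ell\neq j}(v_\ell+uw_\ell). \]
Since $R'/R=g/\prod_\ell(v_\ell+uw_\ell)$, the critical points of $R$ in $\R_+$
are the positive roots of $g$. Clearly $\deg g\leq n+1$ and
$|g|_1\leq2^{O(X)}$. The point of nonnegativity is that, for all $u,\tilde u>0$,
\begin{equation}\label{eq:stable}
\left|\log\frac{v_j+\tilde uw_j}{v_j+uw_j}\right|\leq
\left|\log\frac{\tilde u}{u}\right|,
\end{equation}
because the fraction on the left is a weighted average of $1$ and $\tilde u/u$.

\begin{lemma}\label{lemma:sign}
Suppose $\xi=1$, or $g\neq0$ and $\xi$ is the $i$th positive root of $g$ for a
given $i$. Then we can find $\sign(R(\xi)-1)\in\{-1,0,1\}$ in time
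$O(X)^{2n+4}$.
\end{lemma}

\noindent
In particular, taking $w=0$ and $\xi=1$, we can compare $y^b$ with $1$ for any
integer vector $y>0$ with $O(n\log(nH))$-bit entries.

\begin{proof}
\emph{The gap.} The field $\Q(\xi)$ has degree $D\leq n+1$, and $Dh(\xi)=O(X)$
by \eqref{eq:h2}. Let $\alpha_j:=(v_j+\xi w_j)/(v_s+\xi w_s)$. As the $b_j$ sum
to $0$, we have $R(\xi)=\prod_{j<s}\alpha_j^{b_j}$. By \eqref{eq:h1} and
\eqref{eq:h2},
\[ |\log\alpha_j|\leq Dh(\alpha_j)\leq2Dh(\xi)+D\cdot O(n\log(nH))=O(X). \]
Theorem \ref{thm:mat}, with $m\leq n+1$ and with $M$ and $\log B$ both $O(X)$,
now gives
\begin{equation}\label{eq:gap}
R(\xi)=1\qquad\text{or}\qquad|R(\xi)-1|\geq\eps:=2^{-E},
\quad\text{where }E:=Y^{n+2}.
\end{equation}
Here $Y$ is any integer with $cX\leq Y=O(X)$, for a large effective absolute
constant $c$. Enlarging $c$, we may also assume $|g|_1<2^E$ and
$24|b|_1\leq2^E$. Put $P:=2E$.

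\emph{The evaluation.} Lemma \ref{lemma:bisect} supplies $\tilde\xi$ with
$|\log(\tilde\xi/\xi)|\leq2^{-P}$. (If $\xi=1$, take $\tilde\xi=1$.) We use
binary floating-point numbers with $(P+1)$-bit mantissas, so that a rounding
changes the logarithm of a number by at most $2^{-P}$. Now $R(\xi)$ is a product
of $|b|_1$ factors of the form $(v_j+\xi w_j)^{\pm1}$. Replace each by the
rounded value of $(v_j+\tilde\xi w_j)^{\pm1}$. By \eqref{eq:stable}, this
changes its logarithm by at most $2\cdot2^{-P}$. Form the product $\tilde R$ by
repeated squaring, rounding after each multiplication. By induction, the
logarithm of a computed product of $\nu\geq1$ factors is in error by at most
$(3\nu-1)2^{-P}$. Hence
\[ |\log(\tilde R/R(\xi))|\leq3|b|_1\,2^{-P}\leq\eps/8,
\qquad\text{and so}\qquad|\tilde R/R(\xi)-1|\leq\eps/4. \]
By \eqref{eq:gap}, we thus have $\tilde R\leq1-\eps/2$, or
$|\tilde R-1|\leq\eps/4$, or $\tilde R\geq1+\eps/2$, according as $R(\xi)$ is
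less than, equal to, or greater than $1$. So $\tilde R$ reveals the sign.

\emph{The cost.} Finding $\tilde\xi$ and the at most $s$ distinct rounded
factors takes time $n^{O(1)}P^2$. There follow $O(nX)$ floating-point
multiplications, in which the binary exponents have $O(X)$ bits. Each takes time
$O(P^{1.6})$ by Karatsuba's method \cite[Sec.~8.1]{vzg}. Since $X\leq P^{1/3}$,
the total is $n^{O(1)}P^2=O(X)^{2n+4}$.
\end{proof}

\begin{lemma}\label{lemma:count}
We can count the $u\in\R_+$ with $R(u)=1$ in time $O(X)^{2n+4}$.
\end{lemma}

\begin{proof}
If $g=0$ then $R$ is constant, and the count is $\infty$ or $0$ according as
$R(1)=1$ or not. Lemma \ref{lemma:sign} tells us which.

Otherwise let $u_1<\cdots<u_k$ be the positive roots of $g$, and put $u_0:=0$
and $u_{k+1}:=\infty$. Let $\theta_i:=\sign(R(u_i)-1)$, where $R(0)$ and
$R(\infty)$ denote limits in $[0,\infty]$. Since $R$ is strictly monotone on
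each interval $(u_i,u_{i+1})$, the count is
\[ \#\{1\leq i\leq k \mid \theta_i=0\}+
\#\{0\leq i\leq k \mid \theta_i\theta_{i+1}=-1\}. \]
Lemmata \ref{lemma:bisect} and \ref{lemma:sign} give $k$ and
$\theta_1,\ldots,\theta_k$. As $u\to0^+$ we have $R(u)\sim y^bu^\mu$, where
$\mu:=\sum_{j:\,v_j=0}b_j$, and $y_j$ is $v_j$ if $v_j>0$ and $w_j$ otherwise.
So $\theta_0=-\sign\mu$ if $\mu\neq0$. If $\mu=0$ then
$\theta_0=\sign(y^b-1)$, which Lemma \ref{lemma:sign} gives. Since
$R(1/u)=(w+uv)^b$, we get $\theta_{k+1}$ by exchanging $v$ and $w$.
\end{proof}

\section{The Main Algorithm and Its Complexity}
We now count positive roots, for a class of systems wide enough to include the
restrictions of $F$ to coordinate subspaces. For exponent vectors
$a_1,\ldots,a_s\in\Z^r$, let $x^A:=(x^{a_1},\ldots,x^{a_s})^\top$ and let $\hA$
be the $(r+1)\times s$ matrix with $j$th column $(1,a_j)$.

\begin{algor}\label{algor:main}\mbox{}\\
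{\bf Input:} Vectors $a_1,\ldots,a_s\in\Z^r$ and a matrix $C\in\Z^{n\times s}$,
with entries bounded by $d$ and $H$ respectively, where $0\leq r\leq n$,
$0\leq s\leq n+2$, and
\begin{equation}\label{eq:ker}
\dim\ker\hA\leq1,\qquad\dim\ker C\leq2.
\end{equation}
{\bf Output:} The number of $x\in\R^r_+$ with $Cx^A=0$.\\
{\bf Description:}
\begin{itemize}
\item[0.] If $s=0$, output $1$ if $r=0$ and $\infty$ if $r>0$, and stop.
\item[1.] Via Theorem \ref{thm:lin}, find an integer vector $b$ spanning
$\ker\hA$ (possibly $b=0$) and an integer basis of $\ker C$. Set $N:=0$.
\item[2.] If this basis is a single vector $\pm v$ with $v>0$, test whether
$v^b=1$ via Lemma \ref{lemma:sign}. If so, set $N:=1$.
\item[3.] If this basis is a pair $p,q$, search the $2s$ vectors
$\pm(q_jp-p_jq)$ for linearly independent $v,w\geq0$ with $v+w>0$. If there are
such $v,w$, let $N$ be the number of $u\in\R_+$ with $(v+uw)^b=1$, found via
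Lemma \ref{lemma:count}.
\item[4.] Output $\infty$ if $N\neq0$ and $\rank\hA\leq r$. Otherwise output
$N$.
\end{itemize}
\end{algor}

\begin{lemma}\label{lemma:main}
Algorithm \ref{algor:main} gives the right count, within time $O(X)^{2n+4}$.
\end{lemma}

\begin{proof}
The first row of $\hA$ shows that $\sum_jb_j=0$, and Theorem \ref{thm:lin} shows
that $b,v,w$ have the sizes assumed in Section \ref{sec:crit}. The time bound
follows.

For correctness we may assume $s\geq1$. A point $x\in\R^r_+$ is a root exactly
when $x^A$ lies in the cone $K:=\ker C\cap\R^s_+$. Fix $y\in\R^s_+$. Then $x^A$
lies on the ray $\R_+y$ exactly when $\lambda x^A=y$ for some (necessarily
unique) $\lambda>0$, that is,
\[ (\log\lambda,\log x_1,\ldots,\log x_r)\,\hA=(\log y_1,\ldots,\log y_s). \]
This linear system is solvable if and only if its right side is orthogonal to
$\ker\hA$, i.e., $y^b=1$. It then has one solution if $\rank\hA=r+1$, and
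infinitely many otherwise. So it remains to check that $N$ is the number of rays
$\R_+y\subseteq K$ with $y^b=1$.

This is clear if $\dim\ker C\leq1$, so let $\ker C$ be a plane. If $K$ is empty
then the search in Step 3 fails, as $v+w$ would lie in $K$, and $N=0$. Otherwise
$K$ is an open sector of angle less than $\pi$. Its two edges consist of the
vectors $y\geq0$ in $\ker C$ having some $y_j=0$. No coordinate vanishes on all
of $\ker C$, so $\{y\in\ker C\mid y_j=0\}$ is the line spanned by $q_jp-p_jq$.
Hence the search succeeds, and any pair it finds has one vector on each edge.
Each ray of $K$ therefore contains $v+uw$ for exactly one $u\in\R_+$, and all
these vectors lie in $K$.
\end{proof}

\begin{ex}\label{ex:tri2}
In Example \ref{ex:tri} we may take $b=(d-a,-d,a)$, $v=(d\gamma,(d-a)\alpha,0)$,
and $w=(0,a\beta,d\gamma)$. Then
$R(u)=(d\gamma)^du^a/((d-a)\alpha+a\beta u)^d$ tends to $0$ at both ends of
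$\R_+$. Its only critical point there is $\alpha/\beta$, with critical value
$\gamma^d/(\alpha^{d-a}\beta^a)$. This gives the count stated earlier. \dia
\end{ex}

\section{Affine Roots and the Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The General Bound}
Since $A$ lies in no affine hyperplane, $\rank\hA=n+1$. Also $\rank C=n$ and
$t\leq n+2$, so $F$ satisfies \eqref{eq:ker}.

Let $\sigma\in\{-1,0,1\}^n$, with $\sigma_i\neq0$ whenever $x_i$ has a negative
exponent in $F$. The roots of $F$ with sign vector $\sigma$ correspond
bijectively to the positive roots of $F(\sigma_1x_1,\ldots,\sigma_nx_n)$, viewed
as a system in the variables $x_i$ with $\sigma_i\neq0$. This substitution
multiplies each monomial by $0$ or $\pm1$. So it deletes some columns of $C$ and
negates some others. It deletes the same columns of $\hA$, and then the rows
with $\sigma_i=0$, which have become zero. None of these operations increases
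the dimension of a kernel. Thus \eqref{eq:ker} still holds, and Algorithm
\ref{algor:main} counts the roots of $F$ with sign vector $\sigma$.

Taking $\sigma=(1,\ldots,1)$, summing over $\sigma\in\{\pm1\}^n$, and summing
over all allowed $\sigma$ gives the counts for $\R^n_+$, $(\R^*)^n$, and $\R^n$,
respectively. The total time is $3^n\cdot O(X)^{2n+4}=O(X)^{2n+4}$.

\subsection{The Case $t=n+1$}
Now $\hA$ is invertible and $\ker C$ is a line. Find a generator $y$ of this line
by Theorem \ref{thm:lin}. Everything that follows takes $O(n^3)$ operations on
the signs of the $y_j$ and the signs and parities of the exponents, so the time
bound will hold. By the proof of Lemma \ref{lemma:main}, with $b=0$, there is one
positive root if $y>0$ or $y<0$, and none otherwise.

The real zero set of $F$ is the disjoint union of $Z(0)$ and $Z(y)$, where
\[ Z(z):=\{x\in\R^n\mid x^A\text{ is defined and }\lambda x^A=z
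\text{ for some }\lambda\in\R^*\}. \]
Every variable occurs in some monomial. So the set of roots in $(\R^*)^n$ is
$Z(y)$ if all $y_j\neq0$, and is empty otherwise. It remains to find $\#Z(z)$
for $z\in\{0,y\}$.

Let $J:=\{j\mid z_j\neq0\}$. Write $x=(x',x'')$, where $x'$ consists of the
variables that occur in some $x^{a_j}$ with $j\in J$ or have a negative exponent
in $F$. These variables, say $r$ in number, cannot vanish on $Z(z)$. Hence
$Z(z)=Z'\times Z''$, where
\begin{align*}
Z'&:=\{x'\in(\R^*)^r\mid\text{for some }\lambda\in\R^*,\
\lambda x^{a_j}=z_j\text{ for all }j\in J\},\\
Z''&:=\{x''\in\R^{n-r}\mid x^{a_j}\text{ vanishes at }(1,\ldots,1,x'')
\text{ for all }j\notin J\}.
\end{align*}
We count each factor, and multiply counts with the rule $0\cdot\infty=0$.

The set $Z''$ is a union of coordinate subspaces. So it is infinite if it
contains a standard basis vector, and is $\{0\}$ or empty otherwise. Testing at
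most $n+1$ points thus gives $\#Z''$.

If $J$ is empty then $Z'=(\R^*)^r$. Otherwise $x'$ determines $\lambda$, so we
may count pairs $(\lambda,x')$. Taking signs and logarithms of absolute values
identifies the group $\R^*$ with $\F_2\times\R$. The equations for
$(\lambda,x')$ then split into a linear system over $\F_2$ and one over $\R$,
each with $r+1$ unknowns and coefficient vectors $(1,a_j)$, $j\in J$. Gaussian
elimination counts the solutions of the first. The $(1,a_j)$ are linearly
independent over $\R$, so the second has one solution if $\#J=r+1$ and
infinitely many otherwise. The product of these two counts is $\#Z'$. This
completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}
We chose bisection and Karatsuba's method for their simplicity. One can instead
use quasi-linear integer arithmetic, together with \cite[Thm.~3]{sm}, which finds
the real roots of a square-free polynomial of degree $m$ with $\tau$-bit integer
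coefficients, to within $2^{-\kappa}$, in time
$\widetilde O(m^3+m^2\tau+m\kappa)$. The cost in Lemma \ref{lemma:sign} then
drops to $n^{O(1)}XP\log^{O(1)}P$, and the general bound in Theorem
\ref{thm:main} improves to $O(X)^{n+4}$. \dia
\end{rem}

\end{document}
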